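# One extra generator: a short proof of the Farrell–Jones Conjecture for normally poly-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brück, Kielak and Wu deduced the Farrell–Jones Conjecture for normally poly-free groups from the case of $F_n\rtimes\mathbb Z$ with $n$ finite. We give a simpler proof. The natural finite subpresentations of an arbitrary free-by-cyclic group define *subgroups* of groups $F_n\rtimes\mathbb Z$. The embedding is explicit and uses one extra generator. The passage from finite to infinite rank thus becomes elementary group theory, and the conjecture is not needed for any auxiliary class of groups.

## 1. Introduction

A group $G$ satisfies **FJCw** if, for every finite group $K$, the wreath product $G\wr K$ satisfies the $K$- and $L$-theoretic Farrell–Jones Conjecture with coefficients in additive categories, relative to the virtually cyclic subgroups [W, §2.3].

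A group $G$ is **normally poly-free** if it has normal subgroups
$$1=G_0\le G_1\le\dots\le G_n=G$$
with each $G_i/G_{i-1}$ free. Free groups may have any rank, including uncountable rank. We write $F_n$ for the free group of finite rank $n$.

**Theorem A** (Brück–Kielak–Wu [BKW]). *Every normally poly-free group satisfies FJCw.*

### Previous proofs

Bestvina, Fujiwara and Wigglesworth [BFW] proved the conjecture for the groups $F_n\rtimes\mathbb Z$. By a formal induction, this gives Theorem A when all the quotients $G_i/G_{i-1}$ have finite rank. The problem solved in [BKW] is the passage to infinite rank. The difficulty is that an automorphism of a free group need not preserve any nontrivial finitely generated subgroup.

I know of two ways to make this passage.

1. **The original proof** [BKW] writes $F\rtimes\mathbb Z$ as a colimit of HNN extensions. Each of these is mapped *onto* a group $F_n\rtimes\mathbb Z$. Bass–Serre theory is used to analyse the kernel and the preimages of cyclic subgroups. The preimages are graphs of cyclic groups, and they are handled by the theorem of Gandini, Meinert and Rüping [GMR] that graphs of abelian groups satisfy FJCw. That theorem uses Wegner's proof of the conjecture for virtually solvable groups [W].

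2. **Linton's embedding theorem** [L1] says that every finitely generated free-by-cyclic group embeds in some $F_n\rtimes\mathbb Z$, as conjectured by Chong and Wise [CW]. It also yields the passage to infinite rank. Its proof develops a refinement of the folding machinery of Feighn and Handel [FH]. Alternatively, one can combine Linton's relative hyperbolicity theorem [L2] with Bartels' theorem on relatively hyperbolic groups [B]. Related embeddings, for end-periodic graph maps, are due to Smith [Sm].

### What is new

We give a direct, elementary proof of the following statement.

**Theorem B.** *For every free group $F$ and every $\varphi\in\operatorname{Aut}(F)$, the group $F\rtimes_\varphi\mathbb Z$ is a directed colimit of groups each of which embeds in some $F_n\rtimes\mathbb Z$.*

The statement can also be deduced from [L1]. The contribution here is the explicit embedding (1) below, with its short proof of injectivity.

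We use the same approximating groups and the same final induction as [BKW], and we prove both steps in full. The difference is that we *embed* each approximating group in a finite-rank mapping torus, so there is no kernel to analyse. This removes the Bass–Serre analysis, the theorem on graphs of abelian groups, and the theorem on solvable groups behind it. Folding, coherence and relative hyperbolicity are not used in their place.

### What is quoted

The proof of Theorem A quotes only the following two facts about the conjecture. Both are also inputs to the proofs described above, and we do not reprove them.

**(I) Inheritance** [W, §2.3]. FJCw passes to subgroups, and to directed colimits whose structure maps need not be injective. If $p\colon G\to Q$ is surjective, and $Q$, $\ker p$ and $p^{-1}(C)$ satisfy FJCw for every infinite cyclic $C\le Q$, then $G$ satisfies FJCw.

**(II) Finite rank** [BFW, §2.2]. Every group $F_n\rtimes\mathbb Z$ with $n$ finite satisfies FJCw.

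More precisely, [BFW] shows that $E=F_n\rtimes\mathbb Z$ belongs to the class $\mathrm{AC}(\mathrm{VNil})$ of [BB]. All groups in that class satisfy the $K$- and $L$-theoretic conjecture with coefficients, and the class is closed under finite products and finite-index overgroups. It therefore contains $E\wr K$ for every finite group $K$, which gives (II).

## 2. The embedding

**Lemma.** *Let $L=A*B$ be a free product, let $\alpha\in\operatorname{Aut}(L)$, and put*
$$H=\langle\, L,t\mid tat^{-1}=\alpha(a)\ \text{ for } a\in A\,\rangle .$$
*Define an automorphism $\theta$ of $L*\langle z\rangle$, where $\langle z\rangle$ is infinite cyclic, by*
$$\theta(a)=\alpha(a),\qquad \theta(b)=z\,\alpha(b)\,z^{-1},\qquad \theta(z)=z\qquad(a\in A,\ b\in B).\tag{1}$$
*Then the homomorphism*
$$\iota\colon H\longrightarrow (L*\langle z\rangle)\rtimes_\theta\langle t\rangle$$
*that is the identity on $L$ and on $t$ is injective.*

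*Proof.* The map $\theta$ is an automorphism: it conjugates the free factor $B$ by $z$ and then applies $\alpha*\mathrm{id}$. The map $\iota$ is well defined because $\theta=\alpha$ on $A$.

The subgroups $z^jLz^{-j}$, for $j\in\mathbb Z$, generate their free product in $L*\langle z\rangle$. Let $P$ be the subgroup generated by those with $j\ge1$. Then $\langle L,P\rangle=L*P$, and in particular $\langle B,P\rangle=B*P$.

The group $B*P$ is generated by the subgroups $z^jAz^{-j}$ and $z^{j-1}Bz^{1-j}$ with $j\ge1$. Their images under $\theta$ are $z^j\alpha(A)z^{-j}$ and $z^j\alpha(B)z^{-j}$, which generate $P$. Hence
$$P=\theta(B)*\theta(P).$$
Iterating this identity gives, for every $m\ge1$,
$$\langle L,P\rangle=L*\theta(B)*\theta^2(B)*\dots*\theta^m(B)*\theta^m(P).\tag{2}$$

Now let $h\in\ker\iota$. The exponent sum of $t$ in $h$ is zero, so $h$ is a product of elements of the subgroups $t^iLt^{-i}$. After conjugating $h$ by a power of $t$, we may assume that only $0\le i\le m$ occur, for some $m$. Since $t^iAt^{-i}\subseteq t^{i-1}Lt^{1-i}$, induction on $i$ shows that all these subgroups lie in the image of the natural map
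$$\mu\colon L*(tBt^{-1})*\dots*(t^mBt^{-m})\longrightarrow H$$
from the abstract free product. So $h=\mu(w)$ for some $w$. By (2), the composite $\iota\mu$ is injective. Hence $w=1$, and $h=1$. ∎

The letter $z$ moves $\theta(B)$ into a subgroup $P$ that its forward images never leave. This is a free-product analogue of the Sz.-Nagy–Schäffer unitary dilation, in which a shift is attached to the defect spaces of an operator [Sc].

## 3. Proofs of the theorems

*Proof of Theorem B.* Let $X$ be a basis of $F$, so that
$$F\rtimes_\varphi\mathbb Z=\langle\, X,t\mid txt^{-1}=\varphi(x)\ \text{ for } x\in X\,\rangle .$$
For finite sets $Y\subseteq W\subseteq X$ with $\varphi(Y)\subseteq\langle W\rangle$, put
$$H_{Y,W}=\langle\, W,t\mid tyt^{-1}=\varphi(y)\ \text{ for } y\in Y\,\rangle .$$
The pairs $(Y,W)$ form a directed set under inclusion. Every generator and every relation of $F\rtimes_\varphi\mathbb Z$ occurs in one of these subpresentations. Hence
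$$F\rtimes_\varphi\mathbb Z=\operatorname{colim}H_{Y,W}.$$

Fix $(Y,W)$. In $F$, put $A=\langle Y\rangle$, $B=\langle W\smallsetminus Y\rangle$ and $L=\langle W\rangle=A*B$.

The subgroup $\varphi(A)$ is a free factor of $F$ contained in $L$, so it is a free factor of $L$. To see this standard fact, represent $F$ by the rose with petals $\varphi(X)$. The subrose with petals $\varphi(Y)$ lifts to a subgraph of the covering graph corresponding to $L$, and a connected subgraph carries a free factor of the fundamental group.

Thus $L=\varphi(A)*B'$, where $B'$ is free of rank $|W|-|Y|$. This is also the rank of $B$. Together with any isomorphism $B\to B'$, the restriction $\varphi|_A$ therefore defines an automorphism $\alpha$ of $L$. For this $\alpha$, the group $H$ of the Lemma is $H_{Y,W}$. So $H_{Y,W}$ embeds in $F_{|W|+1}\rtimes_\theta\mathbb Z$. ∎

*Proof of Theorem A.* By Theorem B, (II), and inheritance by subgroups and colimits, every group $F\rtimes\mathbb Z$ with $F$ free satisfies FJCw. So does every free group, since $F\le F\times\mathbb Z$.

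Let $1=G_0\le\dots\le G_n=G$ be as in the definition. The trivial group $G/G_n$ satisfies FJCw. Suppose that $G/G_i$ does, where $i\ge1$. The projection $G/G_{i-1}\to G/G_i$ has free kernel $F=G_i/G_{i-1}$, and the preimage of each infinite cyclic subgroup has the form $F\rtimes\mathbb Z$. By (I), $G/G_{i-1}$ satisfies FJCw. By descending induction, so does $G=G/G_0$. ∎

The induction step shows, more generally, that every extension with free kernel of a group satisfying FJCw again satisfies FJCw.

## 4. A by-product

The same embedding gives a short proof of the Chong–Wise conjecture from the coherence theorem of Feighn and Handel. Nothing in this section is used above.

**Corollary** (first proved by Linton [L1]). *If $F$ is free and $G=F\rtimes\mathbb Z$ is finitely generated, then $G$ embeds in some $F_n\rtimes\mathbb Z$.*

*Proof.* By [FH], finitely generated subgroups of mapping tori of free group automorphisms are finitely presented. So $G$ is finitely presented, and the identity map $G\to G=\operatorname{colim}H_{Y,W}$ factors through some $H_{Y,W}$. Then $G$ embeds in $H_{Y,W}$, and hence in $F_{|W|+1}\rtimes\mathbb Z$. ∎

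Linton's construction gives more: its image is a retract, and it preserves hyperbolicity. Ours does not preserve hyperbolicity, since $t$ and $z$ generate a copy of $\mathbb Z^2$. Neither property is needed for Theorem A.

## References

[B] A. Bartels, *Coarse flow spaces for relatively hyperbolic groups*, Compos. Math. 153 (2017), 745–779.

[BB] A. Bartels and M. Bestvina, *The Farrell–Jones Conjecture for mapping class groups*, Invent. Math. 215 (2019), 651–712.

[BFW] M. Bestvina, K. Fujiwara and D. Wigglesworth, *The Farrell–Jones Conjecture for hyperbolic-by-cyclic groups*, Int. Math. Res. Not. (2023); arXiv:2105.13291. The case of free groups first appeared in arXiv:1906.00069.

[BKW] B. Brück, D. Kielak and X. Wu, *The Farrell–Jones Conjecture for normally poly-free groups*, Proc. Amer. Math. Soc. 149 (2021), 2349–2356.

[CW] H. K. Chong and D. T. Wise, *Embedding partial HNN extensions in ascending HNN extensions*, arXiv:2408.00453.

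[FH] M. Feighn and M. Handel, *Mapping tori of free group automorphisms are coherent*, Ann. of Math. (2) 149 (1999), 1061–1077.

[GMR] G. Gandini, S. Meinert and H. Rüping, *The Farrell–Jones conjecture for fundamental groups of graphs of abelian groups*, Groups Geom. Dyn. 9 (2015), 783–792.

[L1] M. Linton, *Embedding finitely generated free-by-cyclic groups in {finitely generated free}-by-cyclic groups*, arXiv:2510.10178.

[L2] M. Linton, *The geometry of subgroups of mapping tori of free groups*, arXiv:2510.03145.

[Sc] J. J. Schäffer, *On unitary dilations of contractions*, Proc. Amer. Math. Soc. 6 (1955), 322.

[Sm] A. R. Smith, *Embeddings of mapping tori for end-periodic graph maps*, arXiv:2511.14976.

[W] C. Wegner, *The Farrell–Jones conjecture for virtually solvable groups*, J. Topol. 8 (2015), 975–1016; arXiv:1308.2432.
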